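# A short proof of the norm-variation theorem for commuting transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Doorn, Durcik, Roos, Slavíková and Thiele proved that the multiple ergodic averages of $n$ commuting transformations have finite $r$-variation in $L^2$ for $r>2^{n-1}$, and for $r\ge2$ when $n=2$. We give a short elementary proof of their theorem, including the endpoint jump estimate. It rests on an exact formula for the inner product of two Abel means. It also replaces their constant $2^{4n+337}$ by $2^{18}$.

## 1. Introduction

Let $n\ge2$, and let $T_1,\dots,T_n$ be commuting measure-preserving transformations, not necessarily invertible, of a measure space $(X,\mu)$. For measurable complex functions $f_1,\dots,f_n$ put
$$
M_N=\frac1N\sum_{m=0}^{N-1}\prod_{i=1}^n f_i\circ T_i^m,
\qquad
V_r=\sup_{J,\ 1\le N_0<\dots<N_J}\Big(\sum_{j=1}^J\|M_{N_j}-M_{N_{j-1}}\|_2^r\Big)^{1/r}.
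$$
Call $(p_1,\dots,p_n)$ *admissible* if $(1/p_i)_{i=1}^n$ is a convex combination of permutations of the vector $(2^{-\min(i+1,n)})_{i=1}^n$. Then $\sum_i1/p_i=1/2$, so $M_N\in L^2$ whenever each $f_i\in L^{p_i}$. Averaging over all permutations shows that $(2n,\dots,2n)$ is admissible.

**Theorem.** *Let $(p_i)$ be admissible, for example $p_1=\dots=p_n=2n$, and let $\|f_i\|_{p_i}\le1$ for all $i$. Then for all $J\ge1$ and $1\le N_0<\dots<N_J$,*
$$
\sum_{j=1}^J\|M_{N_j}-M_{N_{j-1}}\|_2^2\le 2^{35}J^{1-2^{2-n}}.\tag{1}
$$
*Consequently,*
$$
V_r\le 2^{18}\Big(\frac r{r-2^{n-1}}\Big)^{1/r}\quad\text{for } r>2^{n-1}.\tag{2}
$$
*If $n=2$, then $V_r\le2^{18}$ for all $r\ge2$.*

**Previous results.** Tao [15] proved that $M_N$ converges in $L^2$. Other proofs and extensions are due to Austin [1], Host [11] and Walsh [16]. For one transformation, the $2$-variation bound is due to Jones, Ostrovskii and Rosenblatt [12]. Avigad and Rute [2] asked for such bounds for multiple averages. Durcik, Kovač, Škreb and Thiele [7] settled $n=2$, $r\ge2$, and Durcik, Slavíková and Thiele [9] settled $n=3$, $r>4$.

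The general case is due to van Doorn, Durcik, Roos, Slavíková and Thiele [6, Theorem 1.2]. They have $2^{4n+337}$ in place of $2^{18}$ for $n\ge3$, and $2^{344}$ for $n=2$. Theirs is the only proof I know of for $n\ge4$. It announces a shorter companion paper, which I have not seen.

**What is new.** The range of $r$ is the same as in [6]. The contribution is the proof, together with the removal of the exponential dependence of the constant on $n$.

The proof in [6] estimates singular Brascamp–Lieb forms on $\mathbb R^n$. Each inductive step splits a kernel into frequency bands, divides by square roots of differences of Gaussians, and dominates the pieces by series of Gaussians. A second long argument reduces the theorem to this induction.

We work on $\mathbb Z^n$ with geometric weights. By identity (3) below, squaring a difference of geometric averages produces exactly four geometric averages. So the induction needs no decomposition or domination of kernels. It concerns only the oscillation of $n-1$ bounded scalar functions. Besides Hölder's inequality and Plancherel's identity, the only theorem we quote is multilinear Riesz–Thorin interpolation, used at the end to symmetrize the exponents.

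**Borrowed ideas.** The plan of alternating Cauchy–Schwarz with positivity and telescoping, with a more efficient last step, comes from Kovač [14], Durcik–Kovač–Thiele [8] and [6]. Identity (3) expresses the classical fact that the minimum and the difference of independent geometric variables are independent (see [10]). The separation of long and short variation is standard [13]. Lemma 4 is modelled on the Besov embedding $B^{1/2}_{2,1}\subset V_2$ (see [4]). The transference argument is Calderón's [5].

**Conventions.** We write $\mathbb N=\{0,1,2,\dots\}$ and $\operatorname{osc}=\sup-\inf$. A *scale* is a real number $\ge1$, and an interval of scales $[s,t]$ always means $[s,t]\cap[1,\infty)$. Complex $L^2$ spaces are regarded as real Hilbert spaces, with $\langle g,g'\rangle=\operatorname{Re}\int\bar g g'$.

## 2. Abel means in a Hilbert space

For a scale $t$ put $q_t=1-1/t$. Define two probability distributions on $\mathbb N$ (with $0^0=1$):
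$$
\nu_t(m)=\frac{q_t^m}{t},\qquad \lambda_t(h)=\frac{2q_t^h-\mathbf 1_{h=0}}{2t-1}.
$$
The generating function of $\nu_t$ is
$$
\hat\nu_t(z)=\sum_m\nu_t(m)z^m=\frac1{1+(t-1)(1-z)}.
$$
For a bounded sequence $w=(w(m))_{m\in\mathbb N}$ in a real Hilbert space, put
$$
w_t(m)=\sum_u\nu_t(u)\,w(m+u),\qquad A_t=A_tw=w_t(0),
$$
$$
\phi(t;\tau)=\phi_w(t;\tau)=\sum_{h,m}\lambda_t(h)\,\nu_\tau(m)\,\langle w(m),w(m+h)\rangle .
$$

Let $s\circ t=st/(s+t-1)$. This scale satisfies $q_{s\circ t}=q_sq_t$, and $s/2\le s\circ t\le s$ if $s\le t$. Expand $\langle A_s,A_t\rangle$, and index the terms by the smaller index $m$ and the gap $h$:
$$
\langle A_s,A_t\rangle=\frac1{st}\sum_{h,m}(q_sq_t)^m\,\big(q_s^h+q_t^h-\mathbf 1_{h=0}\big)\,\langle w(m),w(m+h)\rangle .
$$
The middle factor equals $(s-\frac12)\lambda_s(h)+(t-\frac12)\lambda_t(h)$. This gives the key identity
$$
\boxed{\ \langle A_s,A_t\rangle=\alpha\,\phi(s;s\circ t)+(1-\alpha)\,\phi(t;s\circ t),\qquad \alpha=\frac{s-1/2}{s+t-1}.\ }\tag{3}
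$$

**Lemma 1.** *Let $s\le t$ be scales, and let $I\supset[s/2,t]$ be an interval of scales. Put*
$$
O=\operatorname{osc}_{I\times I}\phi,\qquad P=\sup_{a\in I}\operatorname{osc}_I\phi(a;\cdot).
$$

(a) *We have $\|A_s-A_t\|^2\le2O$.*

(b) *If $t\ge2s$, then $\phi(t;\tau)\le\phi(s;\tau)+12P$ for all $\tau\in I$.*

(c) *If $t\ge2s$, then $\sum_m\nu_t(m)\|w_s(m)-A_t\|^2\le4O$.*

*Proof.* By (3), the numbers $\|A_s\|^2$, $\|A_t\|^2$ and $\langle A_s,A_t\rangle$ lie in the convex hull of $\phi(I\times I)$, which is an interval of length $O$. This proves (a).

For (b), expand the square by (3) and change every second argument to $\tau$:
$$
\begin{aligned}
0\le\|A_s-A_t\|^2&=\phi(s;s\circ s)+\phi(t;t\circ t)-2\alpha\phi(s;s\circ t)-2(1-\alpha)\phi(t;s\circ t)\\
&\le(1-2\alpha)\big(\phi(s;\tau)-\phi(t;\tau)\big)+4P.
\end{aligned}
$$
Since $t\ge2s$, we have $1-2\alpha\ge1/3$, and (b) follows.

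For (c), partial fractions for $\hat\nu_t\hat\nu_\sigma$ give, for any scale $\sigma\le t/2$,
$$
\nu_t*\nu_\sigma=\nu_t+\theta_\sigma(\nu_t-\nu_\sigma),\qquad \theta_\sigma=\frac{\sigma-1}{t-\sigma}\in[0,1].
$$
Write $\|w_s(m)\|^2$ by applying (3) to the shifted sequence $w(m+\cdot)$. Taking $\sigma=s\circ s$, we get
$$
\sum_m\nu_t(m)\|w_s(m)\|^2=\phi(s;t)+\theta_{s\circ s}\big(\phi(s;t)-\phi(s;s\circ s)\big)\le\phi(s;t)+O.
$$
Taking $\sigma=s$, we get
$$
\sum_m\nu_t(m)\langle w_s(m),A_t\rangle=\|A_t\|^2+\theta_s\big(\|A_t\|^2-\langle A_s,A_t\rangle\big)\ge\|A_t\|^2-O.
$$
So the sum in (c) is at most $\phi(s;t)-\|A_t\|^2+3O\le4O$. ∎

## 3. Cube averages

In Sections 3–5 we prove (1) in the following model case. The space is $\mathbb Z^n$ with counting measure, and $T_i$ is translation by the basis vector $e_i$. The $f_i$ are finitely supported, and
$$
\|f_i\|_{p_i}\le1,\qquad p_i=2^{\min(i+1,n)}.
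$$

Put $e_0=0$ and $\Delta_yg(x)=\overline{g(x)}\,g(x+y)$. The operations $\Delta_y$ commute with one another. For $1\le k\le n-1$, $k\le i\le n$ and $h\in\mathbb N^k$, let
$$
f_i^h=\Delta_{h_1(e_i-e_0)}\,\Delta_{h_2(e_i-e_1)}\cdots\Delta_{h_k(e_i-e_{k-1})}\,f_i .
$$
For scales $a=(a_1,\dots,a_k)$, let $\mathbb E_a$ denote the average over $h$ with respect to $\lambda_{a_1}\otimes\dots\otimes\lambda_{a_k}$. Define
$$
\Phi_k(a;\tau)=\mathbb E_a\sum_m\nu_\tau(m)\operatorname{Re}\sum_{x\in\mathbb Z^n}\prod_{i=k}^n f_i^h(x+me_i).
$$
The function $f_i^h$ is a product of $2^k$ translates of $f_i$ and $\bar f_i$, so $\|f_i^h\|_{p_i/2^k}\le1$. Since $\sum_{i=k}^n2^k/p_i=1$, Hölder's inequality bounds the sum over $x$ by $1$ in modulus. Thus $|\Phi_k|\le1$.

Lemma 1 applies to $\Phi_k$ in each variable $a_l$. To see this, fix $l\le k$ and the scales $a_j$ with $j\ne l$. Let $g_i$ be $f_i^h$ with the $l$-th operation $\Delta$ omitted, and put
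$$
w(m)=\prod_{i=k}^n g_i\big(x+m(e_i-e_{l-1})\big).\tag{4}
$$
Regard $w(m)$ as an $L^2$ function of $x$ and $(h_j)_{j\ne l}$, with measure $\lambda_{a_j}$ on $h_j$. Then
$$
\overline{w(m)}\,w(m+h_l)=\prod_{i=k}^nf_i^h(x-me_{l-1}+me_i).
$$
Summing over $x$ removes the common shift $-me_{l-1}$. Hence $\|w(m)\|\le1$, and
$$
\Phi_k(a;\tau)=\phi_w(a_l;\tau).\tag{5}
$$

For an interval of scales $I$, we consider the oscillation in all variables and the oscillation in the last variable alone:
$$
O_kI=\operatorname{osc}_{I^{k+1}}\Phi_k,\qquad P_kI=\sup_{a\in I^k}\operatorname{osc}_I\Phi_k(a;\cdot).
$$
Both increase with $I$ and are at most $2$. Also put $E_k(t)=\Phi_k(t,\dots,t;t)$.

The next lemma bounds $O_k$ by $P_k$ plus a telescoping term, and $P_k$ by $O_{k+1}$. At the last level, $P_{n-1}$ is bounded by a telescoping term alone.

**Lemma 2.** *Let $s\le t$ be scales.*

(a) *If $1\le s'\le s/2$ and $t'\ge2t$, then*
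$$
O_k[s,t]\le E_k(s')-E_k(t')+26k\,P_k[s'/2,t'].
$$

(b) *If $k\le n-2$, then $(P_k[s,t])^2\le2\,O_{k+1}[s/2,t]$.*

(c) *There is a function $G:[1,\infty)\to[0,2]$, independent of $s$ and $t$, such that $P_{n-1}[s,t]\le G(s)-G(t)$.*

*Proof.* (a) Let $(a;\tau)\in[s,t]^{k+1}$ and $P=P_k[s'/2,t']$. Lower $a_1,\dots,a_k$ to $s'$ one at a time, using (5) and Lemma 1(b). Then change $\tau$ to $s'$. This gives
$$
\Phi_k(a;\tau)\le E_k(s')+(12k+1)P.
$$
Raising the variables to $t'$ gives $\Phi_k(a;\tau)\ge E_k(t')-(12k+1)P$ in the same way. These two bounds prove (a).

(b) Fix $a\in[s,t]^k$. Let $w$ be the sequence (4) at level $k+1$ with $l=k+1$, that is,
$$
w(m)=\prod_{i=k+1}^nf_i^h\big(x+m(e_i-e_k)\big).
$$
Substituting $x\to x-me_k$ in the definition of $\Phi_k$ gives $\Phi_k(a;\tau)=\langle F,A_\tau w\rangle$, where $F(x,h)=\overline{f_k^h(x)}$. We have $\|F\|\le1$ because $p_k/2^k=2$. For $\sigma,\tau\in[s,t]$, Cauchy–Schwarz, Lemma 1(a) and (5) now give
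$$
|\Phi_k(a;\sigma)-\Phi_k(a;\tau)|^2\le\|A_\sigma w-A_\tau w\|^2\le2\,O_{k+1}[s/2,t].
$$

(c) Only two functions remain, $f^h_{n-1}$ and $f^h_n$, and both have $\ell^2$ norm at most $1$. Put $u=e_n-e_{n-1}$ and $z=\exp(2\pi\mathrm i\,u\cdot\xi)$. By Plancherel's identity,
$$
\Phi_{n-1}(a;\tau)=\mathbb E_a\operatorname{Re}\int_{\mathbb T^n}\widehat{f_{n-1}^h}(-\xi)\,\widehat{f_n^h}(\xi)\,\hat\nu_\tau(z)\,d\xi .
$$
Let $\rho_\tau(z)=(1+(\tau-1)|1-z|)^{-1}$. On the unit circle,
$$
|\hat\nu_\tau(z)|^2=\frac1{1+\tau(\tau-1)|1-z|^2}\le2\rho_\tau(z)^2.\tag{6}
$$
So for $\sigma\le\tau$,
$$
|\hat\nu_\sigma-\hat\nu_\tau|=(\tau-\sigma)|1-z|\,|\hat\nu_\sigma\hat\nu_\tau|\le2(\tau-\sigma)|1-z|\,\rho_\sigma\rho_\tau=2(\rho_\sigma-\rho_\tau).
$$
By the arithmetic–geometric mean inequality, and since $\rho_\tau(z)$ is even in $\xi$,
$$
|\Phi_{n-1}(a;\sigma)-\Phi_{n-1}(a;\tau)|\le\Gamma(a;\sigma)-\Gamma(a;\tau),
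$$
where
$$
\Gamma(a;\tau)=\sum_{i=n-1}^n\mathbb E_a\int_{\mathbb T^n}|\widehat{f_i^h}(\xi)|^2\rho_\tau(z)\,d\xi\in[0,2].
$$
It suffices to show that $\Gamma$ is nonincreasing in every variable, for then $G(t)=\Gamma(t,\dots,t;t)$ works. Monotonicity in $\tau$ is clear.

For the other variables, we first check that $\rho_\tau$ has nonnegative Fourier coefficients. The function
$$
\eta=1-\tfrac12|1-z|=1-\sqrt{1-(2+z+\bar z)/4}
$$
has nonnegative coefficients, by the binomial series. Expanding $\rho_\tau=(2\tau-1-(2\tau-2)\eta)^{-1}$ as a geometric series gives $\rho_\tau(z)=\sum_{m\in\mathbb Z}\kappa_\tau(m)z^m$, with $\kappa_\tau\ge0$ and $\sum_m\kappa_\tau(m)=1$. Therefore
$$
\Gamma(a;\tau)=\sum_{i=n-1}^n\sum_{m\in\mathbb Z}\kappa_\tau(m)\,\mathbb E_a\operatorname{Re}\sum_x\Delta_{mu}f_i^h(x).
$$
Since the operations $\Delta$ commute, $\Gamma$ as a function of $a_l$ is a nonnegative combination of expressions
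$$
\sum_{h_l}\lambda_{a_l}(h_l)\operatorname{Re}\sum_x\Delta_{h_ly}\,g(x)=\int_{\mathbb T^n}|\hat g(\xi)|^2\,\big|\hat\nu_{a_l}(\exp(2\pi\mathrm i\,y\cdot\xi))\big|^2d\xi,
$$
with $g$ and $y$ independent of $a_l$. The equality holds because, by (3) and Plancherel, both sides equal $\|A_{a_l}w\|^2$ for $w(m)=g(\cdot+my)$. The right side is nonincreasing in $a_l$ by the formula in (6). ∎

## 4. The induction

Fix powers of two $2\le t_1<\dots<t_K$, and put $t_j=1$ for $j\le0$. For $j\le K$ and $\ell\ge0$, every scale that is at least $2^{-\ell}t_j$ is at least $t_{j-\ell}$. For integers $d\ge1$ put
$$
\Omega_k(d)=\sum_{j=1}^KO_k[t_{j-d},t_j],\qquad \Pi_k(d)=\sum_{j=1}^KP_k[t_{j-d},t_j].
$$

**Proposition 3.** *For $1\le k\le n-1$ and $d\ge1$,*
$$
\Omega_k(d)\le200^2\,k^2\,d\,K^{1-2^{k+1-n}}.
$$

*Proof.* For $d<j<K$, Lemma 2(a) gives
$$
O_k[t_{j-d},t_j]\le E_k(t_{j-d-1})-E_k(t_{j+1})+26k\,P_k[t_{j-d-2},t_{j+1}].
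$$
When we sum over these $j$, at most $2(d+2)$ values of $E_k$ survive, each of modulus at most $1$. There are at most $d+1$ other indices $j$, and each contributes at most $2$ to $\Omega_k(d)$. Since $4d+6\le10d$,
$$
\Omega_k(d)\le10d+26k\,\Pi_k(d+3).\tag{7}
$$

We use downward induction on $k$. For $k=n-1$, Lemma 2(c) and telescoping give $\Pi_k(d+3)\le2(d+3)$. So $\Omega_k(d)\le218kd$ by (7).

For $k\le n-2$, Lemma 2(b), Cauchy–Schwarz in $j$, and the inductive hypothesis give
$$
\Pi_k(d+3)\le\big(2K\,\Omega_{k+1}(d+4)\big)^{1/2}\le200\cdot2k\sqrt{10d}\;K^{1-2^{k+1-n}}.
$$
Insert this in (7), and note that $10+200\cdot52\sqrt{10}<200^2$. ∎

## 5. From Abel means to ordinary means

Let $v(m)=\prod_{i=1}^nf_i(\cdot+me_i)$, so that $M_N=\frac1N\sum_{m<N}v(m)$. This is the sequence (4) with $k=l=1$, so $\phi_v=\Phi_1$. From now on $A_t=A_tv$. For a power of two $t\ge2$, put
$$
\beta(t)=20\sum_{\ell\ge1}2^{-\ell/2}\big(O_1[2^{-\ell-1}t,t]\big)^{1/2}.
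$$

**Lemma 4.** *For every family of disjoint integer intervals $B\subset\{0,\dots,t-1\}$,*
$$
\Big(\sum_B\Big\|\sum_{m\in B}(v(m)-A_t)\Big\|^2\Big)^{1/2}\le t\beta(t).
$$

*Proof.* Put $w=v-A_t$, and let $s$ range over $1,2,4,\dots,t/2$. Let $\psi$ vanish outside $(1/2,2)$, equal $1$ at $1$, and be linear on $[1/2,1]$ and on $[1,2]$. It is $2$-Lipschitz, and $\sum_s\psi(x/s)=1$ for $1\le x\le t/2$.

Fix $B$. Let $\delta(m)=\operatorname{dist}(m,\mathbb Z\setminus B)\le t/2$ and $\chi_s(m)=\psi(\delta(m)/s)$. Then $\mathbf 1_B=\sum_s\chi_s$. The definition of $w_s$ gives $w(m)=s\,w_s(m)-(s-1)\,w_s(m+1)$, so
$$
\sum_m\chi_s(m)w(m)=\sum_m\Big[\chi_s(m)+(s-1)\big(\chi_s(m)-\chi_s(m-1)\big)\Big]w_s(m).
$$
The bracket has modulus at most $3$. It vanishes unless $1\le\delta(m)\le2s$, a condition which holds at no more than $4s$ points, all in $B$. By Cauchy–Schwarz,
$$
\Big\|\sum_{m\in B}w(m)\Big\|\le6\sum_s\Big(s\sum_{m\in B}\|w_s(m)\|^2\Big)^{1/2}.
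$$
Take the $\ell^2$ norm over $B$. By Minkowski's inequality and disjointness, the left side of the lemma is at most
$$
6\sum_s\Big(s\sum_{m<t}\|v_s(m)-A_t\|^2\Big)^{1/2}.
$$
For $0\le m<t$ we have $\nu_t(m)\ge1/(et)$. So Lemma 1(c) bounds the inner sum by $4et\,O_1[s/2,t]$. Write $s=2^{-\ell}t$ and use $12\sqrt e<20$. ∎

**Proof of (1) in the model case.** For $N\ge1$, let $t(N)$ be the power of two with $t(N)/2\le N<t(N)$. Let $t_1<\dots<t_K$ be the distinct values among $t(N_0),\dots,t(N_J)$. Then $K\le2J$. Put $D=K^{1-2^{2-n}}$, so that $\Omega_1(d)\le200^2dD$ by Proposition 3. Decompose
$$
M_N=A_{t(N)}+R_N .
$$
By Lemma 1(a), the squared increments of the first term along $N_0,\dots,N_J$ sum to
$$
\sum_{j=2}^K\|A_{t_j}-A_{t_{j-1}}\|^2\le2\,\Omega_1(2)\le400^2D.\tag{8}
$$

For the second term, consider a block $t/2\le N<t$. There $R_N=S(N)/N$, where $S(N)=\sum_{m<N}(v(m)-A_t)$. Lemma 4 gives $\|S(N)\|\le t\beta(t)$, so $\|R_N\|\le2\beta(t)$. For $N<N'$ in the block,
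$$
\|R_{N'}-R_N\|\le\frac2t\,\|S(N')-S(N)\|+t\beta(t)\Big(\frac1N-\frac1{N'}\Big).
$$
By Lemma 4 and telescoping, the increments of $R$ within the block have $\ell^2$ norm at most $3\beta(t)$. The one increment from block $t_{j-1}$ to block $t_j$ has squared norm at most $8\beta(t_{j-1})^2+8\beta(t_j)^2$. Hence
$$
\sum_{j=1}^J\|R_{N_j}-R_{N_{j-1}}\|^2\le25\sum_{j=1}^K\beta(t_j)^2.\tag{9}
$$
By Minkowski's inequality,
$$
\Big(\sum_{j=1}^K\beta(t_j)^2\Big)^{1/2}\le20\sum_{\ell\ge1}2^{-\ell/2}\,\Omega_1(\ell+1)^{1/2}\le24000\sqrt D,\tag{10}
$$
where we used $\sum_{\ell\ge1}2^{-\ell/2}\sqrt{\ell+1}<6$.

By (8)–(10), the left side of (1) is at most
$$
(400+5\cdot24000)^2D\le2^{34}D\le2^{35}J^{1-2^{2-n}}.\qquad∎
$$

## 6. Proof of the theorem

The remaining steps are standard. Fix $N_0<\dots<N_J$ and put $C=2^{35}J^{1-2^{2-n}}$.

**Exponents.** On finitely supported complex functions on $\mathbb Z^n$, consider the $n$-linear map
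$$
(f_1,\dots,f_n)\longmapsto(M_{N_j}-M_{N_{j-1}})_{j=1}^J\in\ell^2(\mathbb Z^n\times\{1,\dots,J\}).
$$
We have shown that its norm on $\ell^{p_1}\times\dots\times\ell^{p_n}$ is at most $\sqrt C$ when $p_i=2^{\min(i+1,n)}$. Permuting the coordinates and the functions together gives the same bound for every permutation of these exponents.

The multilinear Riesz–Thorin theorem [3, §4.4] says that the logarithm of the norm of such a map is a convex function of $(1/p_1,\dots,1/p_n)\in[0,1]^n$. So the bound holds for all admissible exponents.

**Transference.** Now take a general system with $\|f_i\|_{p_i}\le1$, and an integer $L\ge1$. Write $T^y=T_1^{y_1}\cdots T_n^{y_n}$. For $x\in X$, define $F_{i,x}(y)=f_i(T^yx)$ for $y\in\{0,\dots,L+N_J-1\}^n$, and $F_{i,x}=0$ elsewhere on $\mathbb Z^n$.

For $N\le N_J$ and $y\in\{0,\dots,L-1\}^n$, the $N$-th model average of the functions $F_{i,x}$ at $y$ equals $M_N(T^yx)$. Apply the bound on $\mathbb Z^n$ and integrate in $x$. Measure preservation and Hölder's inequality, with $\sum_i2/p_i=1$, give
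$$
L^n\sum_{j=1}^J\|M_{N_j}-M_{N_{j-1}}\|_2^2\le C\int_X\prod_{i=1}^n\|F_{i,x}\|_{p_i}^2\,d\mu(x)\le C(L+N_J)^n.
$$
Dividing by $L^n$ and letting $L\to\infty$ proves (1).

**Variation.** If $n=2$, then (1) gives $V_r\le V_2\le2^{18}$ for $r\ge2$.

In general, put $r_0=2^{n-1}$, and let $d_1\ge\dots\ge d_J$ be the numbers $\|M_{N_j}-M_{N_{j-1}}\|_2$ in decreasing order. The endpoints of the $m$ largest increments form a sequence of at most $2m$ integers, in which each of these increments still joins consecutive terms. Applying (1) to that sequence gives
$$
m\,d_m^2\le2^{35}(2m)^{1-2/r_0},\qquad\text{so}\qquad d_m\le2^{18}m^{-1/r_0}.
$$
Since $\sum_{m\ge1}m^{-r/r_0}\le r/(r-r_0)$ for $r>r_0$, this proves (2). ∎

The real-variable theorem [6, Theorem 1.4] also follows, with $2^{35}$ in place of $2^{666}$.

**Corollary.** *Let $(p_i)$ be admissible, and let $f_i$ be Schwartz functions on $\mathbb R^n$ with $\|f_i\|_{p_i}\le1$. Put*
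$$
\mathcal A_t(x)=\frac1t\int_0^t\prod_{i=1}^nf_i(x+se_i)\,ds.
$$
*Then for all $0<t_0<\dots<t_J$,*
$$
\sum_{j=1}^J\|\mathcal A_{t_j}-\mathcal A_{t_{j-1}}\|_2^2\le2^{35}J^{1-2^{2-n}}.
$$

*Proof.* For small $\varepsilon>0$, apply (1) on $X=\mathbb R^n$ with $T_ix=x+\varepsilon e_i$ and $N_j=\lceil t_j/\varepsilon\rceil$. As $\varepsilon\to0$, the Riemann sums $M_{N_j}$ converge pointwise to $\mathcal A_{t_j}$. Fatou's lemma finishes the proof. ∎
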